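\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sL}{\mathcal L}
\newcommand{\sA}{\mathcal A}
\newcommand{\sR}{\mathcal R}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bx}{\boldsymbol\xi}

\title[Sparse variance beyond the exponent $3/2$]
{Sparse variance for primes in arithmetic progression beyond the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the variance of the primes in arithmetic
progressions to the moduli $[\exp((\log n)^\gamma)]$, for every $\gamma$ in
$(1,2)$. Earlier work required $\gamma<3/2$. The coefficient of the second
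term is an explicit mean over the moduli. It can be replaced by the
Montgomery--Hooley constant for all $\gamma$ in $(1,2)$ outside a set of
Hausdorff dimension zero, and the resulting formula also holds for almost
every $\gamma\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be one of the functions
\[
 \text{(a)}\ \ F(u)=u^c\quad(c>1,\ c\notin\mathbb N),\qquad
 \text{(b)}\ \ F(u)=\exp\big((\log u)^\gamma\big)\quad(\gamma>1),
\]
and put $f(u)=[F(u)]$. For large $x$, set $\sL=\log x$ and
\[
 E(x;q,\ell)=\sum_{\substack{p\le x\\ p\equiv\ell\bmod q}}\log p-\frac{x}{\phi(q)},
 \qquad
 G(x,q)=\sum_{\substack{\ell=1\\(\ell,q)=1}}^qE(x;q,\ell)^2 .
\]
Our subject is the weighted variance
\[
 V_F(x,y)=\sum_{3\le k\le y}F'(k)\,G(x,f(k))\qquad(y\ge3,\ F(y)\le x).
\]
For the full sequence of moduli, $F(u)=u$, the theorem of Montgomery
\cite{Mon} and Hooley \cite{Hoo}, as refined in \cite{GV}, gives
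\begin{equation}\label{MH}
 V_F(x,y)=xf(y)\log f(y)+Cxf(y)+O\big(x^{1/2}f(y)^{3/2}+x^2\sL^{-A}\big)
\end{equation}
for every fixed $A>1$. Here, with $\gamma_0$ denoting Euler's constant,
\[
 C=-1-\gamma_0-\log2\pi-\sum_p\frac{\log p}{p(p-1)}.
\]
Br\"udern and Wooley \cite{BW} obtained an analogue for polynomial moduli.
Baker and Freiberg \cite{BF} proved \eqref{MH} in case (a). They also proved it
in case (b) for $\gamma<3/2$, after deleting the terms with
$k\le\exp((\log\sL)^{B})$, where $B>1/(3-2\gamma)$.

The restriction $\gamma<3/2$ comes from Karatsuba's estimate \cite{Kar} for
$\sum e(\alpha F(k))$. The same restriction appears in the work of Br\"udern and
Perelli \cite{BP} on Goldbach numbers and in Baker's upper bound for the
variance \cite{Bak}; see \cite{DMW} for a recent discussion of these exponential
sums. We shall evaluate $V_F$ for every $\gamma<2$. Write $c_r(m)$ for
Ramanujan's sum and
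\begin{gather*}
 \gS(m)=\sum_{r=1}^\infty\frac{\mu(r)^2c_r(m)}{\phi(r)^2},\qquad
 \lambda(q)=\sum_{p\mid q}\frac{\log p}{p-1},\\
 M(x,q)=x\sL-x-\frac{x^2}{\phi(q)}+2\sum_{h\le x/q}(x-hq)\gS(hq).
\end{gather*}
Thus $M(x,q)$ is the value of $G(x,q)$ predicted by the prime pair conjecture.

\begin{theorem}\label{T1}
In case \textup{(b)}, let $1<\gamma<2$. There is an $\eta=\eta(\gamma)>0$ such
that, with $\mathcal E=x^2\exp(-\eta\sL^{2/\gamma-1})$, we have for $F(y)\le x$
\begin{equation}\label{L1}
 \sum_{3\le k\le y}F'(k)\,\big|G(x,f(k))-M(x,f(k))\big|\ll\mathcal E
\end{equation}
and
\begin{equation}\label{two}
 V_F(x,y)=xf(y)\bigg\{\log f(y)+C_F(y)
 +O\bigg(\Big(\frac{f(y)}x\Big)^{1/\log\sL}(\log\sL)^3\bigg)\bigg\}+O(\mathcal E),
\end{equation}
where
\[
 C_F(y)=-1-\gamma_0-\log2\pi-\frac1{f(y)}\sum_{3\le k\le y}F'(k)\lambda(f(k))
 \ll\log\sL.
\]
In case \textup{(a)} the same holds with $\mathcal E=x^{2-\eta/c^2}$, where
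$\eta>0$ is absolute.
\end{theorem}

In particular, for every $\gamma\in(1,2)$ we have $V_F(x,y)\sim xf(y)\log f(y)$
when $x\exp(-\eta\sL^{2/\gamma-1})\le F(y)\le x$. No small moduli are deleted.
The next theorem restores the constant $C$.

\begin{theorem}\label{T2}
Formula \eqref{MH} holds for every $A$, uniformly for $F(y)\le x$,
\begin{enumerate}
\item[(i)] in case \textup{(a)}, and in case \textup{(b)} for $\gamma<3/2$. Here
$x^2\sL^{-A}$ may be replaced by $x^{2-\eta}$ and by
$x^2\exp(-\eta\sL^{3/\gamma-2})$ respectively, with $\eta=\eta(F)>0$;
\item[(ii)] for all $\gamma\in[3/2,2)$ outside a set of Hausdorff dimension zero;
\item[(iii)] for almost all $\gamma\ge2$.
\end{enumerate}
\end{theorem}

One expects \eqref{MH} for every $\gamma>1$. We fall short of this in two
respects. For a prescribed $\gamma\in[3/2,2)$ we do not evaluate $C_F(y)$, which
depends on how often $f(k)$ is divisible by each small prime. For a prescribed
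$\gamma\ge2$ we prove nothing.

We use the recent theorem of OpenAI \cite{OAI} that Dirichlet $L$-functions have
no zeros in $\Re s>11/12$. This settles the major arcs. It is the reason why
small moduli can be kept and why more than a power of $\sL$ can be saved. The
barrier at $3/2$ lies on the minor arcs, and is passed by means of the following
result, whose proof does not involve $L$-functions.

\begin{theorem}\label{T3}
Let $F$ be as in Theorem \ref{T1} and let $\eps>0$. There is an $\eta>0$,
depending only on $\eps$ in case \textup{(a)} and on $\eps,\gamma$ in case
\textup{(b)}, with the following property. Let $N\ge N_0(F,\eps)$ be an integer,
write $Q=F(N)=N^\kappa$, and let $|a_k|\le1$. Then the set of $\alpha\in[0,1]$
with
\[
 \bigg|\sum_{N<k\le2N}a_ke(\alpha f(k))\bigg|\ge N^{1-\eta/\kappa}
\]
can be covered by at most $Q^\eps$ intervals of length $1/Q$.
\end{theorem}

In case (b) we have $\kappa=(\log N)^{\gamma-1}$. Vinogradov's method saves a
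factor $N^{\eta/\kappa^2}$ at a single frequency, which tends to infinity only
for $\gamma<3/2$. Theorem \ref{T3} saves $N^{\eta/\kappa}$ away from an
unspecified but very small set. Its proof uses the shift $n\mapsto n+vh$ of
Vinogradov and Korobov. The new step is to attach a different frequency to each
of about $\kappa$ dilations $v$, and to count the resulting large Weyl sums with
a single application of the mean value theorem.

The principle that a bound in mean for the sum over a thin sequence can be
played off against Vinogradov's bound for the sum over primes is familiar from
Br\"udern, Kawada and Wooley \cite{BKW}. The averaging of the main term in
Section \ref{S5} follows \cite{BW,BF}.

\section*{Notation}

We put $e(\theta)=e^{2\pi i\theta}$ and $u_+=\max(u,0)$, and $\|\theta\|$ is the
distance from $\theta$ to $\mathbb Z$. The letter $p$ is reserved for primes.
Implied constants may depend on $F$ and $A$ unless we say otherwise. Define $y^*$
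by $F(y^*)=x$, and let $\Omega=x\sL/y^*$. The function $F'$ is increasing on
$[3,\infty)$, and for $3\le u\le y^*$ we have
\begin{equation}\label{Fp}
 F'(u)\ll\frac{F(u)\sL}{u},\qquad F'(u)\ll\Omega,\qquad
 \sum_{3\le k\le u}F'(k)=F(u)+O(F'(u)).
\end{equation}

\section{Preliminary lemmas}

\begin{lemma}\label{QRH}
For $0\le u\le x$, $r\le x$ and $(\ell,r)=1$ we have
$E(u;r,\ell)\ll x^{11/12}\sL^2$.
\end{lemma}

\begin{proof}
This follows from the zero-free half-plane $\Re s>11/12$ by the explicit formula;
see the main theorem of \cite{OAI} and its corollary.
\end{proof}

Let $P=x^{1/100}$. Let $\mathfrak M\subset\mathbb R/\mathbb Z$ be the union of the
disjoint arcs $|\alpha-a/r|\le P/x$ with $r\le P$, $(a,r)=1$, and let $\gm$ be its
complement. Put
\[
 U(\alpha)=\sum_{p\le x}e(\alpha p)\log p,\qquad
 \sR(m)=\sum_{\substack{p,p'\le x\\p-p'=m}}\log p\log p'-\gS(m)(x-m)_+ .
\]
Then $\sR(m)=0$ for $m\ge x$, and $\int_0^1|U|^2\ll x\sL$.

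\begin{lemma}\label{circle}
For $1\le q\le x$ and $1\le m\le2x$,
\begin{gather}
 G(x,q)-M(x,q)=2\sum_{h\ge1}\sR(hq)+O\big(x^{23/12}\sL^3/q\big),\label{GM}\\
 \sR(m)=\int_\gm|U(\alpha)|^2e(m\alpha)\,d\alpha+O\big(x^{1-1/200}\big),\label{maj}\\
 \sup_{\alpha\in\gm}|U(\alpha)|^2\ll x^{2-1/100}\sL^8.\label{min}
\end{gather}
\end{lemma}

\begin{proof}
Two distinct primes that are congruent modulo $q$ are both coprime to $q$. Hence
\[
 G(x,q)=\sum_{\substack{p\le x\\p\nmid q}}\Big(\log^2p-\frac{2x\log p}{\phi(q)}\Big)
 +\frac{x^2}{\phi(q)}+2\sum_{h\ge1}\sum_{\substack{p,p'\le x\\p-p'=hq}}\log p\log p',
\]
and \eqref{GM} follows from Lemma \ref{QRH} with $r=1$.

On $\mathfrak M$, Lemma \ref{QRH} and partial summation give
\[
 U\Big(\frac ar+\beta\Big)=\frac{\mu(r)}{\phi(r)}\sum_{n\le x}e(n\beta)
 +O\big(P^2x^{11/12}\sL^2\big).
\]
The measure of $\mathfrak M$ is $O(P^3/x)$. On extending the integral over $\beta$
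to $[-\frac12,\frac12]$ we obtain
\[
 \int_{\mathfrak M}|U(\alpha)|^2e(m\alpha)\,d\alpha
 =(x-m)_+\sum_{r\le P}\frac{\mu(r)^2c_r(m)}{\phi(r)^2}
 +O\big(P^5x^{11/12}\sL^2+x\sL/P\big).
\]
The terms $r>P$ of $\gS(m)$ total
$\ll P^{-1}\sum_{d\mid m}d/\phi(d)\ll x^{-1/200}$. This proves \eqref{maj}.

If $\alpha\in\gm$, Dirichlet's theorem gives a reduced fraction $a/r$ with
$P<r\le x/P$ and $|\alpha-a/r|\le r^{-2}$. Now \eqref{min} follows from
Vinogradov's estimate \cite[Theorem 3.1]{Vau}.
\end{proof}

Put $\sigma=1/\log\sL$. We have
\begin{equation}\label{rankin}
 \sum_{p\mid m}p^{\sigma-1}\le\log\log\sL+O(1)\qquad(1\le m\le x).
\end{equation}
Indeed $p^\sigma\le1+2\sigma\log p$ for $p\le\sL$, while there are at most $\sL$
larger primes dividing $m$, each contributing $O(1/\sL)$. For formulae like the
next one, see Friedlander and Goldston \cite{FG}.

\begin{lemma}\label{model}
For $1\le q\le x$,
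\[
 M(x,q)=x\big(\log q-\gamma_0-\log2\pi-\lambda(q)\big)
 +O\big(x(q/x)^\sigma(\log\sL)^3\big).
\]
Also $\lambda(q)\ll\log\sL$, so that $M(x,q)\ll x\sL$.
\end{lemma}

\begin{proof}
The bound for $\lambda(q)$ follows on separating the primes $p\le\sL$. For
$\Re s>1$,
\[
 \sum_{h\ge1}\frac{\gS(hq)}{h^s}
 =\frac q{\phi(q)}\zeta(s)\prod_{p\nmid q}\Big(1+\frac{p^{1-s}-1}{(p-1)^2}\Big)
 =\zeta(s)\zeta(s+1)K_q(s),
\]
where
\[
 K_q(s)=\prod_{p\mid q}\frac{p-p^{-s}}{p-1}
 \prod_{p\nmid q}\Big(1+\frac{p^{1-s}-1}{(p-1)^2}\Big)\big(1-p^{-1-s}\big).
\]
Each factor of the last product is $1+O(p^{-3/2})$ for $\Re s\ge-1/4$, and has
value $1$ and derivative $0$ at $s=0$. Thus $K_q(0)=1$ and $K_q'(0)=\lambda(q)$. By
\eqref{rankin}, $K_q(s)\ll(\log\sL)^2$ on $\Re s=-\sigma$. With $H=x/q$ we have
\[
 2\sum_{h\le H}(x-hq)\gS(hq)=\frac{2x}{2\pi i}\int_{(2)}
 \zeta(s)\zeta(s+1)K_q(s)\frac{H^s\,ds}{s(s+1)}.
\]
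We move the line to $\Re s=-\sigma$, noting that
$\zeta(s)\zeta(s+1)\ll|s|^{9/10}$ for $\Re s\ge-1/4$, $|\Im s|\ge1$. The pole at
$1$ contributes $x^2/\phi(q)$. The pole at $0$ contributes
$-x(\log H+\log2\pi+\gamma_0+\lambda(q)-1)$. The new integral contributes
$O(xH^{-\sigma}\sigma^{-1}(\log\sL)^2)$.
\end{proof}

Let $J_{s,d}(H)$ count the solutions of $\sum_{i\le s}(h_i^j-h_{s+i}^j)=0$
$(1\le j\le d)$ in integers $1\le h_i\le H$.

\begin{lemma}\label{VMVT}
Let $d\ge2$ and $l\ge1$ be integers, $s=(l+1)d^2$, and $\log H\ge4^ld\log d$. Then
\[
 J_{s,d}(H)\le2^{4sld}H^{2s-d(d+1)/2+d^2e^{-l}}.
\]
\end{lemma}

\begin{proof}
The classical form of Vinogradov's mean value theorem (\cite[Section 8.5]{IK}; see
also \cite[Section 1.2]{DMW}) states that
$J_{s,d}(H)\le2^{4sm}H^{2s-\frac12d(d+1)(1-(1-1/d)^m)}$ when $s\ge d(d+m)$ and
$H\ge d^{\,d(1-1/d)^{-m}}$. Take $m=ld$.
\end{proof}

The next lemma is a standard form of the large sieve.

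\begin{lemma}\label{LS}
Let $S(\bx)=\sum c(\mathbf m)e(\mathbf m\cdot\bx)$, summed over
$\mathbf m\in\mathbb Z^d$ with $|m_j|\le M_j$, where $M_j\ge1$. Let $(\bx_r)$ be a
finite family in $\mathbb R^d$. Suppose that for each $r$ at most $\nu$ indices
$r'$ satisfy $\|\xi_{r,j}-\xi_{r',j}\|\le1/(2M_j)$ for all $j$. Then
\[
 \sum_r|S(\bx_r)|^2\le\nu\prod_{j\le d}(5M_j)\sum|c(\mathbf m)|^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B=\prod_j[-1/(4M_j),1/(4M_j)]$. The mean $w(\mathbf m)$ of
$e(\mathbf m\cdot\bx)$ over $\mathcal B$ is at least $(2/\pi)^d$. Let $S^*$ have
coefficients $c(\mathbf m)/w(\mathbf m)$. Then $S(\bx_r)$ is the mean of $S^*$ over
$\bx_r+\mathcal B$, and no point of $(\mathbb R/\mathbb Z)^d$ lies in more than
$\nu$ of these boxes. Apply Cauchy's inequality and Parseval's identity, and note
that $\pi^2/2<5$.
\end{proof}

When $\gamma$ varies we write $F_\gamma$ for the function in (b).

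\begin{lemma}\label{der}
Fix $1<\gamma_1\le\gamma_2<2$ and let $b=(\gamma_1-1)/5$. Let
$\gamma\in[\gamma_1,\gamma_2]$, $Q=F_\gamma(N)=N^\kappa$, $N/2\le u\le2N$ and
$\Phi=\partial_\gamma^{\,i}F_\gamma$. As $N\to\infty$ we have, uniformly in
$\gamma$, $u$ and $j$,
\begin{align*}
 |\Phi^{(j)}(u)|/j!&\le Q^{1+o(1)}(4/N)^j&&(i=0,1,2;\ j\ge0),\\
 |\Phi^{(j)}(u)|/j!&\ge Q^{1-o(1)}N^{-j}&&(i=0,1;\ 0\le j\le(1+3b)\kappa).
\end{align*}
\end{lemma}

\begin{proof}
We have $\Phi(e^w)=\exp(w^\gamma)(w^\gamma\log w)^i$ for $i=0,1$, and
$\Phi(e^w)=\exp(w^\gamma)(w^{2\gamma}+w^\gamma)\log^2w$ for $i=2$. On the circle
$|z-u|=N/4$ we have $\log z=\log N+O(1)$, whence
$|\Phi(z)|\le Qe^{O(\kappa)}(\log N)^{O(1)}=Q^{1+o(1)}$. Cauchy's estimate gives the
upper bound.

Now let $i\le1$. Put $\Psi_j(w)=e^{jw}\Phi^{(j)}(e^w)$ and
$\Lambda_j=\Psi_j'/\Psi_j$. Then
\[
 \Psi_{j+1}=(\Lambda_j-j)\Psi_j,\qquad
 \Lambda_{j+1}=\Lambda_j+\frac{\Lambda_j'}{\Lambda_j-j}.
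\]
Let $\mathcal D_j$ be the disc $|w-\log u|\le2\kappa-j$. Since
$\kappa=(\log N)^{\gamma-1}=o(\log N)$, we have
$|\Lambda_0-\gamma\kappa|\le E_0$ on $\mathcal D_0$, where $E_0=o(\kappa)$. Put
$E_j=E_0(1+1/(b\kappa))^j$, so that $E_j\le E_0e^{2/b}\le b\kappa$ for
$j\le2\kappa$.

We claim that, for $j\le(1+3b)\kappa$, we have $\Psi_j\ne0$ and
$|\Lambda_j-\gamma\kappa|\le E_j$ on $\mathcal D_j$. If this holds for $j$, then
$|\Lambda_j-j|\ge b\kappa$ on $\mathcal D_j$, because $\gamma\ge1+5b$. Also
$|\Lambda_j'|\le E_j$ on $\mathcal D_{j+1}$, by Cauchy's estimate. The claim for
$j+1$ follows from the recurrences.

We conclude that $u^j|\Phi^{(j)}(u)|\ge(b\kappa)^j\Phi(u)$. Since
$j!\le(2\kappa)^j$ and $\Phi(u)\ge F_\gamma(N/2)\ge Qe^{-O(\kappa)}$, the lower
bound follows.
\end{proof}

The last lemma is needed only for Theorem \ref{T2}(i).

\begin{lemma}\label{Kar}
Suppose that $\gamma<3/2$ in case \textup{(b)}, and put $\gamma=1$ in case
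\textup{(a)}. There is a $c_1=c_1(F)\in(0,1/2)$ such that, for large $N$,
$N<N'\le2N$ and $F(N)^{-c_1}\le\beta\le N^{1/2}$,
\[
 \sum_{N<k\le N'}e(\beta F(k))\ll N\exp\big(-c_1(\log N)^{3-2\gamma}\big).
\]
\end{lemma}

\begin{proof}
This is contained in \cite[Lemma 2.2]{Bak}, restated as \cite[Lemma 3]{BF}.
\end{proof}

\section{First stage of the proof: large values}

We treat a general family of phases, so that later $\gamma$ itself can serve as the
parameter.

\begin{proposition}\label{LV}
Let $0<b\le1$ and $0<\eps\le b/10$. There are $\eta>0$ and $N_0$, depending only on
$b$ and $\eps$, with the following property. Let $N\ge N_0$ be an integer, let
$\kappa\ge1$ and $Q=N^\kappa$, and suppose that
\[
 \Delta:=N^{\eta/\kappa}\ge100\kappa.
\]
Let $j_0\ge(1+b)\kappa$ and $t\ge b\kappa$ be integers with $j_0+t\le5\kappa$. Let
$\sA$ be a finite set of reals, any two at least $1/Q$ apart. Let $\Phi_\alpha$
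$(\alpha\in\sA)$ be smooth real functions such that, for $N/2\le u\le2N$,
\begin{align}
 |\Phi_\alpha^{(j)}(u)|/j!&\le Q^{1+\eps}(4/N)^j&&(j\ge1),\label{H1}\\
 \big(\Phi_\alpha^{(j)}(u)-\Phi_{\alpha'}^{(j)}(u)\big)/j!
 &=(\alpha-\alpha')\rho_j(u)(1+\vartheta)&&(j_0\le j<j_0+t).\label{H2}
\end{align}
Here $\rho_j(u)$ is independent of $\alpha,\alpha'$, with
$|\rho_j(u)|\ge Q^{1-\eps}N^{-j}$, while $\vartheta$ may depend on all the variables
and $|\vartheta|\le Q^{-\eps}$. If $|a_k|\le1$ and
\[
 \bigg|\sum_{N<k\le2N}a_ke(\Phi_\alpha(k))\bigg|\ge\frac N\Delta\qquad(\alpha\in\sA),
\]
then $|\sA|\le Q^{11\eps}$.
\end{proposition}

\begin{proof}
In this proof constants depend only on $b$ and $\eps$. We may suppose that $\sA$ is
not empty. Put
\[
 H=[N^{1-\eps}],\qquad D=[\Delta^2],\qquad d=\lceil6\kappa/\eps\rceil,\qquad
 s=(l+1)d^2,
\]
where the integer $l=l(b,\eps)$ is so large that
$d^2e^{-l}\le\eps b\kappa^2\le\eps\kappa t$. We take $\eta\le\eps/40$. Then, for
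large $N$,
\begin{equation}\label{small}
 t(4D)^{10\kappa}\le\Delta^{31\kappa}=N^{31\eta}\le\tfrac12Q^\eps,\qquad
 4DH\le N^{1-\eps/2}.
\end{equation}
Also $\log H\ge\frac12\log N\ge(2\eta)^{-1}\kappa\log(100\kappa)$, so Lemma
\ref{VMVT} applies if $\eta$ is small.

\emph{Choice of dilations.} For suitable $\omega_\alpha$ of modulus $1$, the function
\[
 \psi(k)=\frac1{|\sA|}\sum_{\alpha\in\sA}\omega_\alpha e(\Phi_\alpha(k))
\]
satisfies $\sum_{N<k\le2N}|\psi(k)|\ge N/\Delta$. As $|\psi|\le1$, the set
$\mathcal N$ of integers $k\in(N,2N]$ with $|\psi(k)|\ge1/(2\Delta)$ has at least
$N/(2\Delta)$ elements.

There are $|\mathcal N|DH$ integer triples $(n,v,h)$ with $1\le v\le D$,
$1\le h\le H$ and $n+vh\in\mathcal N$, and all have $N/2<n\le2N$. Fix an $n$ that
occurs in at least $DH/(4\Delta)$ of them. Then at least $H/(8\Delta)$ values of $h$
each occur with at least $D/(8\Delta)\ge t$ values of $v$. By the pigeonhole
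principle there are distinct $v_1,\dots,v_t\in[1,D]$ and a set
$\mathcal H\subset[1,H]$ with $|\mathcal H|\ge H/(8\Delta D^t)$ such that
$n+v_ih\in\mathcal N$ for all $i\le t$ and $h\in\mathcal H$. Hence, for suitable
$b_h$ of modulus $1$,
\begin{equation}\label{prod}
 \sum_{h\in\mathcal H}b_h\prod_{i\le t}\psi(n+v_ih)
 \ge\frac{H}{8\Delta(2\Delta D)^t}\ge2H\Delta^{-5t}.
\end{equation}

\emph{Passage to Weyl sums.} For $\bx\in\mathbb R^d$ and $\ba\in\sA^t$ put
\[
 W(\bx)=\sum_{h\in\mathcal H}b_he(\xi_1h+\dots+\xi_dh^d),\qquad
 \xi_j(\ba)=\sum_{i\le t}v_i^j\,\frac{\Phi_{\alpha_i}^{(j)}(n)}{j!}.
\]
For $h\in\mathcal H$, Taylor's theorem with \eqref{H1} and \eqref{small} gives
\[
 \bigg|\sum_{i\le t}\big(\Phi_{\alpha_i}(n+v_ih)-\Phi_{\alpha_i}(n)\big)
 -\sum_{j=1}^d\xi_j(\ba)h^j\bigg|
 \le tQ^{1+\eps}N^{-\eps d/2}\le\frac1{2\pi Q}\le\frac{\Delta^{-5t}}{2\pi}.
\]
On expanding the product in \eqref{prod}, we find that the mean of $|W(\bx(\ba))|$
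over $\sA^t$ is at least $H\Delta^{-5t}$. By H\"older's inequality,
\begin{equation}\label{lower}
 \sum_{\ba\in\sA^t}|W(\bx(\ba))|^{2s}\ge|\sA|^tH^{2s}\Delta^{-10st}.
\end{equation}

\emph{Spacing.} Suppose that $\ba,\ba'\in\sA^t$ satisfy
\begin{equation}\label{close}
 \|\xi_j(\ba)-\xi_j(\ba')\|\le H^{-j}\qquad(1\le j\le d).
\end{equation}
Put $\beta_i=\alpha_i-\alpha_i'$ and $B=\max|\beta_i|$. Let $j_0\le j<j_0+t$; note
that $j\le5\kappa\le d$. By \eqref{H1} and \eqref{small}, both $|\xi_j(\ba)|$ and
$|\xi_j(\ba')|$ are at most $Q^{1+2\eps}N^{-j_0}\le Q^{2\eps-b}<1/4$. So for these
$j$ we may replace $\|\cdot\|$ by $|\cdot|$ in \eqref{close}. Since
$(N/H)^j\le Q^{6\eps}$, it follows from \eqref{H2} that
\[
 \bigg|\sum_{i\le t}\beta_iv_i^j\bigg|\le Q^{7\eps-1}+tD^{5\kappa}Q^{-\eps}B
 \qquad(j_0\le j<j_0+t).
\]
Choose $i$ with $|\beta_i|=B$, and combine these inequalities using the coefficients
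of the polynomial $z^{j_0}\prod_{i'\ne i}(z-v_{i'})$. The absolute values of the
coefficients have sum at most $(2D)^t$. The polynomial vanishes at $v_{i'}$ for
$i'\ne i$, and its value at $v_i$ is a nonzero integer. Therefore, by \eqref{small},
\[
 B\le(2D)^t\big(Q^{7\eps-1}+tD^{5\kappa}Q^{-\eps}B\big)
 \le\tfrac12Q^{8\eps-1}+\tfrac12B.
\]
Thus $B\le Q^{8\eps-1}$. For each $\ba$, the number of $\ba'$ satisfying
\eqref{close} is consequently at most $(2Q^{8\eps}+1)^t\le Q^{9\eps t}$.

\emph{Conclusion.} Apply Lemma \ref{LS} to $W^s$, with $M_j=sH^j$. The sum of the
squared moduli of the coefficients is at most $J_{s,d}(H)$. From \eqref{lower} and
Lemma \ref{VMVT} we get
\[
 |\sA|^t\le Q^{9\eps t}\Delta^{10st}(5s)^d2^{4sld}H^{d^2e^{-l}}.
\]
The last factor is at most $Q^{\eps t}$. Since $s\ll\kappa^2$, $d\ll t$ and
$\Delta\ge2$, we obtain
\[
 |\sA|\le Q^{10\eps}\Delta^{C_1\kappa^2}=Q^{10\eps+C_1\eta},
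\]
where $C_1=C_1(b,\eps)$ is independent of $\eta$. It remains to take
$\eta\le\eps/C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may suppose that $\eps$ is small. Take $\Phi_\alpha=\alpha F$ for
$0\le\alpha\le1$, with $\rho_j=F^{(j)}/j!$ and $\vartheta=0$. In case (a) we have
$\kappa=c$ and $\rho_j(u)=\binom cju^{c-j}$, where $0\ne\binom cj\ll1$. So
\eqref{H1} and \eqref{H2} hold for large $N$, with $b=1$, $j_0=\lceil2c\rceil$ and
$t=\lceil c\rceil$. In case (b) they hold by Lemma \ref{der}, with
$b=(\gamma-1)/5$ and
\begin{equation}\label{jt}
 j_0=\lceil(1+b)\kappa\rceil,\qquad t=\lceil b\kappa\rceil.
\end{equation}
The condition $\Delta\ge100\kappa$ holds for large $N$ in both cases. In case (b)
this is because $\log\Delta=\eta(\log N)^{2-\gamma}$ and $\gamma<2$.

Divide $[0,1]$ into $\lceil7\Delta\rceil$ equal intervals. Let $I$ be one of them,
fix $\alpha_0\in I$, and put $a_k'=a_ke(\alpha_0(f(k)-F(k)))$. For $\alpha\in I$,
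the sums $\sum a_ke(\alpha f(k))$ and $\sum a_k'e(\alpha F(k))$ differ by at most
$N/\Delta$. Consider the set of $\alpha\in I$ at which the first sum has modulus at
least $2N/\Delta$. By Proposition \ref{LV}, a maximal $1/Q$-separated subset has at
most $Q^{11\eps}$ points. The union of these sets over all $I$ is therefore covered
by at most $16\Delta Q^{11\eps}\le Q^{12\eps}$ intervals of length $1/Q$. Replacing
$\eps$ by $\eps/12$ and halving $\eta$, we obtain the theorem.
\end{proof}

\section{Second stage: proof of Theorem \ref{T1}}

Let $\eps=1/1000$, and let $\eta\le1$ be given by Theorem \ref{T3}. Put
\[
 \delta=x^{-\eps\eta/c^2}\ \text{ in case (a)},\qquad
 \delta=\exp\big(-\eps\eta\sL^{2/\gamma-1}\big)\ \text{ in case (b)}.
\]
In either case $\delta\ge x^{-\eps}$. Split the range $3\le k\le y$ into $O(\sL^2)$
nonempty sets
\[
 \mathcal K=\{k\le y:\ N<k\le2N,\ Q_1\le f(k)<2Q_1\},
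\]
where $N\ge2$ and $Q_1$ are powers of $2$. Fix one such set. Put $Q=F(N)\le x$ and
$H=[x/Q_1]$, so that $HQ_1\asymp x$. We shall prove that
\begin{equation}\label{block}
 \sum_{k\in\mathcal K}\bigg|\sum_{h\le H}\sR(hf(k))\bigg|\ll\delta NHx\sL.
\end{equation}
We have $F'(k)\ll Q_1\sL/N$ on $\mathcal K$, and $\sum_{k\le y}F'(k)/f(k)\ll\sL^2$.
So \eqref{GM} and \eqref{block} show that the left side of \eqref{L1} is
$O(\delta x^2\sL^4)$. This gives \eqref{L1}, with a new value of $\eta$.

For any $|a_k|\le1$, the set
\begin{equation}\label{spec}
 \bigg\{\alpha\in[0,1]:\ \Big|\sum_{k\in\mathcal K}a_ke(\alpha f(k))\Big|\ge\delta N\bigg\}
\end{equation}
is covered by $O(x^\eps)$ intervals of length $1/Q$. This is trivial if $Q<x^\eps$.
Otherwise $\delta\ge N^{-\eta/\kappa}$, and Theorem \ref{T3} applies. As
$Q_1\le F(2N)\ll Qx^\eps$, the set \eqref{spec} is also covered by $O(x^{2\eps})$
intervals of length $1/Q_1$.

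Choose signs $a_k$ that remove the absolute values in \eqref{block}, and let
\[
 T(\alpha)=\sum_{k\in\mathcal K}a_k\sum_{h\le H}e(\alpha hf(k)),\qquad
 \mathfrak B=\{\alpha\in[0,1]:|T(\alpha)|\ge12\delta NH\}.
\]
We claim that
\begin{equation}\label{meas}
 \operatorname{meas}\mathfrak B\ll\delta^{-4}x^{2\eps-1}\le x^{6\eps-1}.
\end{equation}

Suppose first that $H\le\delta^{-2}$. If $\alpha\in\mathfrak B$, then $h\alpha$ lies
in \eqref{spec} modulo $1$ for some $h\le H$. Hence
$\operatorname{meas}\mathfrak B\ll Hx^{2\eps}/Q_1\ll H^2x^{2\eps-1}$, as required.

Now suppose that $H>\delta^{-2}$, and let $\alpha\in\mathfrak B$. Since
$|\sum_{h\le H}e(h\beta)|\le1/(2\|\beta\|)$, the $k$ that violate
\begin{equation}\label{near}
 \|\alpha f(k)\|\le\frac1{8\delta H}
\end{equation}
contribute at most $4\delta NH$ to $|T(\alpha)|$. So \eqref{near} holds for at least
$8\delta N$ values of $k\in\mathcal K$. Let $K=\lceil1/\delta\rceil$. For these $k$
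and $0\le j<K$ we have $\|j\alpha f(k)\|\le1/8$. Therefore
\[
 4\delta NK^2\le\sum_{k\in\mathcal K}\bigg|\sum_{0\le j<K}e(j\alpha f(k))\bigg|^2
 \le KN+K^2\max_{1\le j<K}\bigg|\sum_{k\in\mathcal K}e(j\alpha f(k))\bigg|.
\]
It follows that, for some $1\le j<K$, the point $j\alpha$ lies modulo $1$ in the set
\eqref{spec} formed with all coefficients equal to $1$. Thus $\mathfrak B$ is covered
by $O(\delta^{-2}x^{2\eps})$ intervals $I$ of length at most $1/Q_1$. For each
$k\in\mathcal K$, the $\alpha\in I$ satisfying \eqref{near} have measure
$\ll1/(\delta HQ_1)\ll1/(\delta x)$. Summing over $k$ and dividing by $8\delta N$, we
get $\operatorname{meas}(\mathfrak B\cap I)\ll\delta^{-2}x^{-1}$. This proves
\eqref{meas}.

By \eqref{maj}, \eqref{min} and \eqref{meas}, the left side of \eqref{block} is
\[
 \int_\gm|U(\alpha)|^2T(\alpha)\,d\alpha+O\big(NHx^{1-1/200}\big)
 \ll\delta NHx\sL+NHx^{1+6\eps-1/100}\sL^8\ll\delta NHx\sL.
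\]
Here we used the trivial bound $|T|\le NH$ on $\mathfrak B$. This establishes
\eqref{block}, and with it \eqref{L1}.

Finally, comparison with an integral gives
\[
 \sum_{3\le k\le y}F'(k)\log f(k)=f(y)\log f(y)-f(y)+O(\Omega\sL).
\]
As $y^*=x^{1/c}$ or $y^*=\exp(\sL^{1/\gamma})$, we have $x\Omega\sL\ll\mathcal E$. So
\eqref{two} follows from \eqref{L1}, \eqref{Fp} and Lemma \ref{model}. \qed

\section{Completion of the proof of Theorem \ref{T2}}\label{S5}

We have $\gS(m)=\sum_{d\mid m}g(d)$ and $m/\phi(m)=\sum_{d\mid m}g_1(d)$, where
\[
 g(d)=\frac{\mu(d)^2d}{\phi(d)^2}\prod_{p\nmid d}\Big(1-\frac1{(p-1)^2}\Big),\qquad
 g_1(d)=\frac{\mu(d)^2}{\phi(d)}.
\]
Both functions lie between $0$ and $g^*(d)=\mu(d)^2d/\phi(d)^2$. A comparison of
Euler factors shows that $\sum_dg(d)(d,h)/d=h/\phi(h)$. Put
$\mathfrak c=\sum_dg_1(d)/d$. For $R\ge1$ and any fixed $\eps>0$, the divisor bound
and Rankin's trick with \eqref{rankin} give
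\begin{equation}\label{tail}
 \mathcal T(R):=\max_{m\le x}\sum_{d\mid m,\ d>R}g^*(d)
 \ll\min\big(x^\eps R^{-1},\ R^{-1/\log\sL}\log\sL\big).
\end{equation}

\begin{proposition}\label{avg}
Let $F$ be as in \textup{(a)} or \textup{(b)}. Let $Z\ge\sL^2$ and $Z^3\le R\le x$.
Suppose that $\Omega\ll xZ^{-3}$, that $\mathcal T(R)\ll Z^{-2}$, and that
\begin{equation}\label{exp}
 \sum_{3\le k\le z}F'(k)e\big(aF(k)/r\big)\ll xZ^{-3}
 \qquad(z\le y^*,\ 1\le a\le Z^3,\ 1\le r\le R).
\end{equation}
Then for $3\le y\le y^*$ we have, with $Y=f(y)$,
\[
 \sum_{3\le k\le y}F'(k)M(x,f(k))=xY\log Y+CxY+O\big(x^{1/2}Y^{3/2}+x^2\sL/Z\big).
\]
\end{proposition}

\begin{proof}
Replacing $y$ by $[y]$ changes $Y$ by $O(\Omega)$, so we may take $y$ to be an
integer. Now $r\mid f(k)$ exactly when the fractional part of $F(k)/r$ is less than
$1/r$. The Erd\H os--Tur\'an inequality with weights $F'(k)$, together with
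\eqref{exp} and \eqref{Fp}, gives
\[
 \sum_{f(k)\le u,\ r\mid f(k)}F'(k)=\frac ur+O\big(x\sL Z^{-3}\big)
 \qquad(0\le u\le Y,\ r\le R).
\]
Observe that $d\mid hf(k)$ if and only if $d/(d,h)$ divides $f(k)$. Also
$\sum_{d\le R}g^*(d)\ll\sL$ and $\sum_{d>R}g^*(d)/d\ll1/R$. Splitting the divisor
sums at $R$, we deduce for $0\le u\le Y$ that
\begin{align*}
 \sum_{f(k)\le u}F'(k)\gS(hf(k))&=\frac{hu}{\phi(h)}+O(xZ^{-2})
 \qquad(h\le Z,\ hu\le x),\\
 \sum_{f(k)\le u}F'(k)\frac{f(k)}{\phi(f(k))}&=\mathfrak cu+O(xZ^{-2}).
\end{align*}

Let $Y_0=x/Z$. By Lemma \ref{model}, the terms with $f(k)\le Y_0$ contribute
$O(x^2\sL/Z)$. In particular we may suppose that $Y>Y_0$. By partial summation, the
other terms contribute
\begin{equation}\label{mt}
 (x\sL-x)Y-\mathfrak cx^2\log\frac Y{Y_0}
 +2\sum_{h\le Z}\frac h{\phi(h)}\int_{Y_0}^Y(x-hu)_+\,du+O(x^2\sL/Z).
\end{equation}
The third term equals $Y_0^2\Theta(x/Y_0)-Y^2\Theta(x/Y)$, where
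$\Theta(H)=\sum_{h\le H}(H-h)^2/\phi(h)$. By \cite[Section 5]{BW} (see
\cite[Sections 4 and 5]{BF}), there is a constant $\Gamma$ such that
\[
 \Theta(H)=\mathfrak cH^2\log H+\Gamma H^2+H\log H-(C+1)H+O(H^{1/2})\qquad(H\ge1).
\]
The third term in \eqref{mt} is therefore
\[
 \mathfrak cx^2\log\frac Y{Y_0}-xY\log\frac xY+(C+1)xY
 +O\big(x^{1/2}Y^{3/2}+x^2\sL/Z\big),
\]
and the proposition follows.
\end{proof}

To verify \eqref{exp} we split the sum at powers $N$ of $2$. By \eqref{Fp} and partial
summation, it is
\begin{equation}\label{dy}
 \ll x^{2/3}+x\sL^2\max_{\substack{x^{1/2}\le F(N)\le x\\N<N'\le2N}}
 \frac1N\bigg|\sum_{N<k\le N'}e\big(aF(k)/r\big)\bigg|.
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Put $\gamma=1$ in case (a). Take $R=x^{c_1/2}$ and $Z=\exp(\eta\sL^{3/\gamma-2})$,
with $\eta$ small. In \eqref{dy} we have $\log N\asymp\sL^{1/\gamma}$ and
$F(N)^{-c_1}\le a/r\le N^{1/2}$. So Lemma \ref{Kar} and \eqref{tail} give the
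hypotheses of Proposition \ref{avg}. Combine its conclusion with \eqref{L1}, noting
that $3/\gamma-2\le2/\gamma-1$, and decrease $\eta$.
\end{proof}

For the remaining parts, put $X=\exp((\log\log N)^4)$. Let $\mathcal Z_N$ be the set
of $\gamma>1$ such that
\begin{equation}\label{bad}
 \bigg|\sum_{N<k\le N'}e\big(aF_\gamma(k)/r\big)\bigg|\ge\frac NX
\end{equation}
for some integers $N'\in(N,2N]$ and $1\le a,r\le X$. Call $\gamma$ \emph{regular} if
it lies in $\mathcal Z_N$ for only finitely many powers $N$ of $2$. For regular
$\gamma$, \eqref{tail} and \eqref{dy} show that Proposition \ref{avg} applies with
$Z=\sL^{A+1}$ and $R=\exp((\log\sL)^3)$. Hence \eqref{MH} holds for every regular
$\gamma$ for which the left side of \eqref{L1} is $O(x^2\sL^{-A})$.

\begin{proof}[Proof of \textup{(ii)}]
By Theorem \ref{T1}, it suffices to show that the irregular $\gamma$ in any interval
$[\gamma_1,\gamma_2]\subset(1,2)$ form a set of dimension zero. Let $b$ be as in
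Lemma \ref{der}, let $0<\eps\le b/10$, and let $N$ be large. Divide
$[\gamma_1,\gamma_2]$ into $O(\log^3N)$ intervals $I$ of length at most
$(\log N)^{-3}$. Let $Q=N^\kappa$ be the value of $F_\gamma(N)$ at the left end of
$I$. Then $F_\gamma(N)\asymp Q$ on $I$, and $NX^2=Q^{o(1)}$. Divide $I$ into at most
$Q^{3\eps}$ intervals $I'$ of length at most $Q^{-3\eps}$.

Fix $I'$, $N'$, $a$, $r$ and a point $\gamma_*\in I'$. We apply Proposition \ref{LV},
with \eqref{jt}, to the family $\Phi_\gamma=(a/r)F_\gamma$ $(\gamma\in I')$, taking
\[
 \rho_j(u)=\frac{a}{r\,j!}\,\partial_\gamma F_\gamma^{(j)}(u)\Big|_{\gamma=\gamma_*}.
\]
Lemma \ref{der} gives \eqref{H1} (take $i=0$) and the lower bound for $\rho_j$ (take
$i=1$). With $i=2$ and the mean value theorem, it gives \eqref{H2} with
$|\vartheta|\le Q^{-3\eps+o(1)}$. Moreover $\Delta\ge X\ge100\kappa$. Hence the
$\gamma\in I'$ satisfying \eqref{bad} are covered by at most $Q^{11\eps}$ intervals of
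length $2/Q$.

It follows that $\mathcal Z_N\cap I$ is covered by at most
$NX^2Q^{14\eps}\le Q^{15\eps}$ such intervals. The sum of the $16\eps$-th powers of
their lengths, taken over all $I$, is $O(N^{-\eps}\log^3N)$. This is summable over
powers of $2$, so the irregular $\gamma$ in $[\gamma_1,\gamma_2]$ have dimension at
most $16\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Fix a compact interval $I\subset(1,\infty)$, on which implied constants may depend.
We first show, by Koksma's method \cite{Kok}, that almost every $\gamma\in I$ is
regular. For large $N$ and $k>k'>N$, the function
$\partial_\gamma(F_\gamma(k)-F_\gamma(k'))$ increases with $\gamma$ and is at least
$k-k'$. The first derivative test shows that the square of the left side of
\eqref{bad} has integral $O(XN\log N)$ over $I$. If we lower the threshold in
\eqref{bad} to $N/(2X)$, we need only consider $O(X)$ values of $N'$. Hence
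$\operatorname{meas}(\mathcal Z_N\cap I)\ll X^6N^{-1}\log N$, and the Borel--Cantelli
lemma applies.

It remains to bound $\Sigma_\gamma(x)$, the left side of \eqref{L1} with $y=y^*$. By
\eqref{maj}, \eqref{min} and Bessel's inequality,
$\sum_{m\le x}\sR(m)^2\ll x^{3-1/100}\sL^9$. So \eqref{GM}, the divisor bound and
Cauchy's inequality give
\[
 \sum_{q\le x}|G(x,q)-M(x,q)|\ll x^{2-1/300}.
\]
For $k\ge3$ we have $\partial_\gamma F_\gamma(k)\gg F_\gamma(k)$. Hence the
$\gamma\in I$ with $[F_\gamma(k)]=q$ have measure $O(1/q)$. For these $\gamma$, and
$q\le x$, we have $k\le x$ and $F_\gamma'(k)\ll q\sL/k$. Therefore
\[
 \int_I\Sigma_\gamma(x)\,d\gamma\ll\sL^2\sum_{q\le x}|G(x,q)-M(x,q)|\ll x^{2-1/400}.
\]
Let $x_i=i^{2000}$. By the Borel--Cantelli lemma, almost every $\gamma\in I$ satisfies
$\Sigma_\gamma(x_i)\le x_i^{2-1/800}$ for all large $i$. For $x_{i-1}<x\le x_i$ and
$q\le x$, trivial estimates give
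\[
 |G(x,q)-G(x_i,q)|+|M(x,q)-M(x_i,q)|\ll(x_i-x+1)x\sL^2/q\ll x^{2-1/2000}\sL^2/q.
\]
Thus $\Sigma_\gamma(x)\ll x^{2-1/2000}\sL^4$ for almost every $\gamma\in I$ and all
large $x$. This completes the proof of Theorem \ref{T2}.
\end{proof}

\end{document}
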